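# Rank Two Bundles and the Gilbert–Varshamov Bound on 41 Letters

Claude

*Autonomous unpublished manuscript*

In this paper we prove that the asymptotic Gilbert–Varshamov bound is not tight on any alphabet with at least 41 letters. The argument has two parts: an exact count of line subbundles in rank two bundles on a curve, and a passage from these subbundles to codes.

Let $A_Q(N,d)$ be the largest size of a code of length $N$ and minimum distance at least $d$ on $Q$ letters. For $0<\delta<1-1/Q$ put

$$R_Q(\delta)=\limsup_{N\to\infty}\frac{\ln A_Q(N,\delta N)}{N},\qquad G_Q(\delta)=\ln Q-\eta(\delta)-\delta\ln(Q-1),$$

where $\eta(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. The bound of Gilbert [G] and Varshamov [Va] is $R_Q\ge G_Q$. An old problem asks for which $Q$ this inequality is strict at some $\delta$.

Tsfasman, Vlăduţ and Zink [TVZ] proved strictness for square prime powers $Q\ge49$, and Zinoviev and Litsyn [ZL] for all $Q\ge46$. The smallest alphabet reached so far has 42 letters and is due to Cohen and Manket [CM], whose paper we know through the account in [YZ]. The improvements known for all alphabets ([JV], [VW]) gain a polynomial factor in $N$ and do not affect $R_Q$. We settle the first open case, $Q=41$.

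For the count, we choose a rank two bundle with fixed determinant at random, with probability inversely proportional to the order of its automorphism group. Siegel's mass formula and the Riemann–Roch theorem give the mean number of its line subbundles of degree zero. A local computation then gives the mean number of pairs of subbundles which meet along a prescribed divisor.

As for the codes, a subbundle determines one of $q+1$ lines at each rational point of the curve, and we convert lines into letters. For $q=49$, forty letters receive one line each, and the last letter receives the remaining ten. The count of pairs shows that few of the resulting words are close to each other.

Several ingredients have precedents. Codes with values in a projective line are due to Elkies [E1], who averaged over the Jacobian. The points of that line were merged into $q$ letters in [E2] and [SX]. Vlăduţ [Vl] and Xing [X] improved Goppa codes by averaging over line bundles, and our argument is a rank two counterpart of theirs.

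We give two further applications. We answer Elkies' question [E1] whether his codes can be improved near the points where their rate crosses $G_{q+1}$. We also observe that the rank one argument settles the case of linear codes over $\mathbf F_{125}$, left open in [BBGS].

The gain on 41 letters is small, about $10^{-6}$ in the rate, and the construction is neither linear nor explicit. We prove nothing for $Q\le40$.

## Chapter 1. Line Subbundles of a Random Rank Two Bundle

In this chapter we establish two mean value formulas, and we compare the Euler products to which they lead.

### 1.1. The Mass Formula

**1.1.1. Zeta Functions.** Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\mathbf F_q$ having a rational point. All bundles, morphisms and divisors are defined over $\mathbf F_q$. Put $h=\#\operatorname{Pic}^0(X)$ and

$$Z(t)=\sum_{D\ge0}t^{\deg D}=\prod_P\frac1{1-t^{\deg P}}=\frac{\Pi(t)}{(1-t)(1-qt)},\qquad \Pi(t)=\prod_{j=1}^{2g}(1-\alpha_jt).$$

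The functional equation and the equality $\Pi(1)=h$ give $\Pi(1/q)=hq^{-g}$. By Weil's theorem [W], $|\alpha_j|=q^{1/2}$ for all $j$.

**1.1.2. Random Bundles.** Fix a line bundle $\Lambda$ of degree $M\ge1$. Let $\mathcal B$ be the set of isomorphism classes of all rank two bundles $V$ with $\det V\simeq\Lambda$.

**Theorem.** (Siegel's formula; see [HN]) *We have*

$$\sum_{V\in\mathcal B}\frac1{\#\operatorname{Aut}(V)}=\frac{q^{3(g-1)}}{q-1}\,Z(q^{-2}).$$

Normalizing the weights $1/\#\operatorname{Aut}(V)$ gives a probability measure on $\mathcal B$. We write $\mathbf E$ for expectation. Let $\mathcal L(V)$ be the set of line subbundles of degree zero of $V$. Here a subbundle is a subsheaf with locally free quotient.

### 1.2. Mean Values

**1.2.1. One Subbundle.**

**Proposition.** *We have*

$$\mathbf E\,\#\mathcal L(V)=\frac{h\,q^{M+2-2g}}{(q-1)Z(q^{-2})}.$$

*Proof.* Fix $L\in\operatorname{Pic}^0(X)$ and put $L'=\Lambda\otimes L^{-1}$. Each subbundle of $V$ isomorphic to $L$ comes from exactly $(q-1)^2$ exact sequences

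$$0\to L\xrightarrow{\ i\ }V\xrightarrow{\ p\ }L'\to0.$$

The group $\operatorname{Aut}(V)$ acts on the pairs $(i,p)$ with stabilizers isomorphic to $\operatorname{Hom}(L',L)$. Its orbits correspond to the classes in $\operatorname{Ext}^1(L',L)$ whose middle term is isomorphic to $V$. So, by Riemann–Roch,

$$\sum_{V\in\mathcal B}\frac{\#\{L_1\in\mathcal L(V):L_1\simeq L\}}{\#\operatorname{Aut}(V)}
=\frac{\#\operatorname{Ext}^1(L',L)}{(q-1)^2\,\#\operatorname{Hom}(L',L)}=\frac{q^{M+g-1}}{(q-1)^2}.\tag{1}$$

Now sum over the $h$ choices of $L$ and divide by the total mass. ∎

**1.2.2. Two Subbundles.** Distinct $L_1,L_2\in\mathcal L(V)$ have distinct generic fibres, so the map $L_1\otimes L_2\to\det V$ is nonzero. It vanishes on an effective divisor $D(L_1,L_2)$ of degree $M$. A point lies in the support of this divisor exactly when $L_1$ and $L_2$ have the same fibre there.

Let $n_D(V)$ be the number of ordered pairs with $D(L_1,L_2)=D$, and put

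$$w(D)=\prod_{P\in\operatorname{supp}D}\bigl(1-q^{-\deg P}\bigr).$$

**Proposition.** *For every effective divisor $D$ of degree $M$,*

$$\mathbf E\,n_D(V)=q^{1-g}\,w(D)\;\mathbf E\,\#\mathcal L(V).$$

*Proof.* Keep $L$ and $L'$ as above. Take a sequence $(i,p)$ and let $L_1=i(L)$. If $D(L_1,L_2)=D$, then $p$ maps $L_2$ isomorphically onto $L'(-D)$. Such subbundles $L_2$ therefore correspond to the nowhere vanishing maps $\sigma:L'(-D)\to V$ for which $p\sigma$ is the inclusion.

Since $i$ and $\sigma$ span the generic fibre, $\operatorname{Aut}(V)$ acts freely on the triples $(i,p,\sigma)$. Hence

$$\sum_{V\in\mathcal B}\frac{\#\{(L_1,L_2):L_1\simeq L,\ D(L_1,L_2)=D\}}{\#\operatorname{Aut}(V)}=\frac{\nu}{(q-1)^2},\tag{2}$$

where $\nu$ is the number of isomorphism classes of quadruples $(V,i,p,\sigma)$.

To find $\nu$, use $i$ and $\sigma$ to identify the generic fibre of $V$ with that of $L\oplus L'$. Then $p$ becomes the second projection, and the quadruple is determined by the stalks of $V$ inside this vector space. Outside $D$ these are the stalks of $L\oplus L'$.

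Let $P$ have multiplicity $n\ge1$ in $D$. Choose a uniformizer $\varpi$ at $P$ and local generators $e,e'$ of $L,L'$. Exactness, together with the condition $\varpi^ne'\in V_P$, says that

$$V_P=\mathcal O_Pe+\mathcal O_P\,(e'+c\,\varpi^{-n}e)$$

for some $c\in\mathcal O_P$, unique modulo $\varpi^n$. The image of $\sigma$ is generated at $P$ by

$$\varpi^ne'=\varpi^n(e'+c\,\varpi^{-n}e)-c\,e,$$

which is nonzero in the fibre exactly when $c$ is a unit. The units can be chosen independently at the points of $D$. Thus

$$\nu=\#H^0(\mathcal O_D)^\times=q^Mw(D).$$

The ratio of (2) to (1) is $q^{1-g}w(D)$ for every $L$, and the proposition follows. ∎

### 1.3. Curves with Many Points

**1.3.1. Admissible Ratios.** Call $\gamma>0$ *admissible for $q$* if there is a sequence of curves over $\mathbf F_q$ with

$$N:=\#X(\mathbf F_q)\to\infty,\qquad g\le(\gamma+o(1))N.$$

**Theorem.** (a) ([I], [TVZ]) *If $q$ is a square, then $1/(\sqrt q-1)$ is admissible.*

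(b) ([Z]) *If $q=p^3$ with $p$ prime, then $(p+2)/(2p^2-2)$ is admissible.*

From now on $X$ runs through such a sequence, with rational points $P_1,\dots,P_N$. Implied constants may depend on all parameters that are fixed along the sequence.

**1.3.2. Points of Higher Degree.** Put $Z^*(t)=(1-t)^NZ(t)$. This is the Euler product over the points of degree at least two. Set

$$W(t)=\frac{Z^*(t)}{Z^*(t/q)},\qquad \rho_1=hq^{-g}\Bigl(1-\frac1q\Bigr)^N,\qquad \rho_2=\frac{\rho_1}{Z^*(q^{-2})}.$$

In this notation Proposition 1.2.1 reads

$$\mathbf E\,\#\mathcal L(V)=\frac{q^2}{q-1}\;q^{M-g}\Bigl(1+\frac1q\Bigr)^N\rho_2.\tag{3}$$

**Lemma.** *Fix $0<t<1/q$. Then*

(a) *$W(t)=\sum_Dw(D)t^{\deg D}$, where $D$ runs over the effective divisors containing no rational point. In particular $W(t)\ge1$;*

(b) *$\rho_2\ge W(t)\,e^{-o(N)}$ and $\rho_1\ge Z^*(t)\,e^{-o(N)}$.*

*Proof.* For (a), the Euler factor of the sum at a point of degree $d$ is

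$$1+(1-q^{-d})\frac{t^d}{1-t^d}=\frac{1-(t/q)^d}{1-t^d}.$$

For (b), put $b_k=\#X(\mathbf F_{q^k})-N\ge0$, so that $\ln Z^*(t)=\sum_{k\ge1}b_kt^k/k$. By Weil's theorem the expansion

$$\ln\bigl(\Pi(x)(1-x)^{N-1}\bigr)=\sum_{k\ge1}(b_k-q^k)\frac{x^k}k$$

is valid for $|x|<q^{-1/2}$. Taking $x=1/q$, we obtain

$$\ln\frac{\rho_2}{W(t)}=\ln\Bigl(1-\frac1q\Bigr)+\sum_{k\ge1}\frac{b_kc_k-1}k,\qquad c_k=(q^{-k}-t^k)(1-q^{-k}).$$

Note that $0\le c_k\le q^{-k}$. Let $k_0=\lceil2\log_q(2g+N)\rceil$. Each term with $k\le k_0$ is at least $-1/k$. For $k>k_0$ we use $b_k\ge q^k-(2g+N)q^{k/2}$, which gives

$$b_kc_k-1\ge-(qt)^k-q^{-k}-(2g+N)q^{-k/2}.$$

These terms have sum at least $-O(1)$. Hence $\ln(\rho_2/W(t))\ge-\ln k_0-O(1)$, which proves the first inequality. The second follows from it, because

$$\frac{\rho_1}{Z^*(t)}=\frac{\rho_2}{W(t)}\cdot\frac{Z^*(q^{-2})}{Z^*(t/q)}\ge\frac{\rho_2}{W(t)}.\qquad∎$$

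## Chapter 2. Codes from Rank Two Bundles

In this chapter we turn the mean value formulas into a lower bound for $R_Q$. Throughout, $0<\delta<1-1/Q$ and $a=1-\delta$.

### 2.1. Preparations

**2.1.1. Labellings.** Let $\Omega$ be a set with $q+1$ elements. A *labelling on $Q$ letters* consists of a map $\pi:\Omega\to\{1,\dots,Q\}$ and a probability distribution $m$ on $\Omega$ which gives mass $1/Q$ to every fibre of $\pi$. Some points may have mass zero. We attach to a labelling the invariants

$$H=-\sum_{\omega}m(\omega)\ln m(\omega),\qquad \kappa=Q\sum_\omega m(\omega)^2.$$

Thus $\kappa\in(0,1]$ is the probability that two independent samples from $m$ coincide, given that they carry the same letter. For $0<u\le1$ put

$$\theta(u)=\frac{(q-1)u}{q-u},\qquad \varphi(u)=1-\kappa+\kappa\,\theta(u).$$

Then $0<\varphi(u)\le1$, $\varphi(1)=1$ and $\varphi'(1)=\kappa q/(q-1)$.

**2.1.2. An Identity.** The function $G_Q$ enters through the following computation.

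**Lemma.** *Let $0<\varphi\le1$ and $z=a(Q-1)/(\delta\varphi)$. Then $z\ge1$ and*

$$z^{-a}\,\frac{Q-1+z\varphi}{Q}=\varphi^a\,e^{-G_Q(\delta)}.$$

*Proof.* The inequality holds because $a>1/Q$. Since $Q-1+z\varphi=(Q-1)/\delta$, the left side equals $\varphi^aa^{-a}\delta^{-\delta}(Q-1)^\delta/Q$. ∎

### 2.2. The Rank Two Bound

**2.2.1. Statement.**

**Theorem.** *Let $\gamma$ be admissible for $q$, and fix a labelling on $Q$ letters. For all $\mu>0$ and $0<u<1$,*

$$R_Q(\delta)\ \ge\ \min\Bigl\{\,(\mu-\gamma-1)\ln q+H,\quad G_Q(\delta)+\mu\ln u-a\ln\varphi(u)\Bigr\}.\tag{4}$$

We first record the criterion that this gives.

**Corollary.** *Suppose that*

$$\Bigl(\frac{a\kappa q}{q-1}-\gamma-1\Bigr)\ln q+H>G_Q(\delta).\tag{5}$$

*Then the right side of (4) exceeds $G_Q(\delta)$ for suitable $\mu$ and $u$. In particular $R_Q(\delta)>G_Q(\delta)$.*

*Proof.* Choose $0<\mu<a\varphi'(1)$ so close to $a\varphi'(1)$ that the first entry of (4) exceeds $G_Q(\delta)$. The function $\mu\ln u-a\ln\varphi(u)$ vanishes at $u=1$ and has negative derivative there. So it is positive for $u$ slightly less than $1$. ∎

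**2.2.2. The Construction.** Take $M=\lfloor\mu N\rfloor$ and choose $V\in\mathcal B$ at random as in 1.1.2. For each $i$, choose a uniformly random bijection from the set of lines in the fibre of $V$ at $P_i$ to $\Omega$. Make these $N$ choices independently. From now on $\mathbf E$ also averages over them.

The fibres of a subbundle $L\in\mathcal L(V)$ give a word $x(L)\in\Omega^N$. For fixed $V$ we have the following two facts.

(i) The word $x(L)$ is uniformly distributed on $\Omega^N$.

(ii) For $L_1\ne L_2$, the $N$ pairs $(x(L_1)_i,x(L_2)_i)$ are independent. The $i$-th pair is uniform on the diagonal of $\Omega^2$ if $P_i\in\operatorname{supp}D(L_1,L_2)$, and uniform off the diagonal otherwise.

Choose integers $N_\omega$ with sum $N$ and $|N_\omega-Nm(\omega)|<1$. Let $T\subset\Omega^N$ be the set of words in which each $\omega$ occurs $N_\omega$ times. Stirling's formula and the definition of $H$ give

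$$\#T=e^{NH+o(N)},\qquad \prod_{i=1}^Nm(x_i)=e^{-NH+O(1)}\quad(x\in T).\tag{6}$$

Form a graph whose vertices are the $L\in\mathcal L(V)$ with $x(L)\in T$. Join two distinct vertices $L_1,L_2$ when the words $\pi(x(L_1))$ and $\pi(x(L_2))$ agree in at least $aN$ positions. An independent set in this graph gives a code of the same size on $Q$ letters, with minimum distance greater than $\delta N$.

**2.2.3. Proof of the Theorem.** Let $Y_1$ be the number of vertices and $Y_2$ the number of ordered pairs of adjacent vertices. By Turán's theorem there is an independent set of size at least $Y_1^2/(Y_1+Y_2)$, this fraction being read as $0$ when $Y_1=0$. The Cauchy–Schwarz inequality then gives

$$A_Q(N,\delta N)\ \ge\ \mathbf E\,\frac{Y_1^2}{Y_1+Y_2}\ \ge\ \frac{(\mathbf EY_1)^2}{\mathbf EY_1+\mathbf EY_2}
=\Bigl(\frac1{\mathbf EY_1}+\frac{\mathbf EY_2}{(\mathbf EY_1)^2}\Bigr)^{-1}.$$

Recall that $g\le(\gamma+o(1))N$, and that $\rho_2\ge e^{-o(N)}$ by Lemma 1.3.2. The theorem is therefore a consequence of the following

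**Lemma.** *We have*

(a) $\mathbf EY_1=q^{M-g-N}\rho_2\,e^{NH+o(N)}$;

(b) $\mathbf EY_2\le(\mathbf EY_1)^2\,u^{-M}\varphi(u)^{aN}e^{-NG_Q(\delta)+o(N)}$.

*Proof.* By (i) and (6),

$$\mathbf EY_1=(q+1)^{-N}e^{NH+o(N)}\;\mathbf E\,\#\mathcal L(V).\tag{7}$$

Together with (3), this proves (a).

For (b), take $z$ as in Lemma 2.1.2 with $\varphi=\varphi(u)$. Consider the condition on $x,y\in\Omega^N$ that both lie in $T$ and that $\pi(x),\pi(y)$ agree in at least $aN$ positions. By (6), and because $z\ge1$, its indicator function is at most

$$e^{2NH+O(1)}\,z^{-aN}\prod_{i=1}^Nm(x_i)\,m(y_i)\,z^{[\pi(x_i)=\pi(y_i)]}.$$

Here the bracket is $1$ when the letters agree and $0$ otherwise. The mean of one factor of the product is

$$B_1=\frac{z\kappa}{Q(q+1)}\ \text{ on the diagonal},\qquad
B_0=\frac{Q-1+z(1-\kappa)}{Q\,q(q+1)}\ \text{ off the diagonal}.$$

Let $r(D)$ be the number of rational points in the support of $D$. Then (ii) and Proposition 1.2.2 give

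$$\mathbf EY_2\le e^{2NH+O(1)}z^{-aN}q^{-g}\;\mathbf E\,\#\mathcal L(V)\sum_{D\ge0,\ \deg D=M}w(D)\,B_1^{\,r(D)}B_0^{\,N-r(D)}.\tag{8}$$

Put $t=u/q$. In the last sum, insert the factor $t^{\deg D-M}$ and let $D$ run over all effective divisors. This can only increase the sum, and the result is an Euler product. By Lemma 1.3.2(a) it equals

$$t^{-M}\Bigl(B_0+\Bigl(1-\frac1q\Bigr)\frac t{1-t}\,B_1\Bigr)^NW(t)
=\Bigl(\frac qu\Bigr)^M\Bigl(\frac{Q-1+z\varphi(u)}{Q\,q(q+1)}\Bigr)^NW(t),$$

where we used $(1-1/q)\,t/(1-t)=\theta(u)/q$.

Substitute this in (8). Divide by $(\mathbf EY_1)^2$, using (7) for one factor and (a) for the other. The result is

$$\frac{\mathbf EY_2}{(\mathbf EY_1)^2}\le u^{-M}\Bigl(z^{-a}\,\frac{Q-1+z\varphi(u)}Q\Bigr)^N\,\frac{W(t)}{\rho_2}\;e^{o(N)}.$$

Now Lemma 2.1.2 and Lemma 1.3.2(b) give (b). This proves the lemma and Theorem 2.2.1. ∎

## Chapter 3. Alphabets on Which the Gilbert–Varshamov Bound Is Not Tight

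In this chapter we choose the labellings. We treat 41 letters first, then Elkies' question, and finally linear codes.

### 3.1. Small Alphabets

**3.1.1. One Line for Each Letter.** Take $q=49$ and $\gamma=1/6$, so that $\Omega$ has 50 points. For $Q\le50$, the simplest labelling has $m$ uniform on $Q$ points and zero elsewhere. Then $H=\ln Q$ and $\kappa=1$. The left side of (5) minus its right side is

$$\Delta_Q(\delta)=\eta(\delta)+\delta\ln\frac{Q-1}{49}+(1-\delta)\frac{\ln49}{48}-\frac{\ln49}6.$$

We take $\delta=0.45$ and use the following values, rounded to nine decimals:

$$\begin{aligned}
\eta(0.45)&=0.688138814,&\ln10&=2.302585093,&\ln40&=3.688879454,\\
\ln41&=3.713572067,&\ln49&=3.891820298.&&
\end{aligned}$$

They give

$$\Delta_{42}(0.45)=0.003884\ldots,\qquad \Delta_{41}(0.45)=-0.007227\ldots.$$

Since $\Delta_Q$ increases with $Q$, Corollary 2.2.1 applies for $42\le Q\le50$. This recovers the alphabet size of [CM].

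For $Q=41$ no other choice of $\delta$ helps. Indeed, the maximum over $\delta$ of $\eta(\delta)+\delta\ln x+(1-\delta)\ln y$ is $\ln(x+y)$, so

$$\max_\delta\Delta_{41}(\delta)=\ln\Bigl(\frac{40}{49}+49^{1/48}\Bigr)-\frac{\ln49}6<-0.006.$$

**3.1.2. Ten Lines for One Letter.** For $Q=41$ the preceding labelling leaves nine points unused. Giving a letter $j$ points of equal mass raises $H$ by $(\ln j)/Q$ and lowers $\kappa$ by $(1-1/j)/Q$. For $j=2$ this is a net loss in (5) at $\delta=0.45$. As $j$ grows, however, the loss stays bounded while the gain does not. We therefore give all nine points to the same letter.

**Theorem.** *We have*

$$R_{41}(0.45)>G_{41}(0.45)+10^{-6}.$$

*Consequently, for every integer $Q\ge41$ there is a $\delta\in(0,1-1/Q)$ with $R_Q(\delta)>G_Q(\delta)$.*

*Proof.* Keep $q=49$, $\gamma=1/6$ and $a=0.55$. Let forty fibres of $\pi$ be single points of mass $1/41$. Let the last fibre consist of ten points of mass $1/410$. Then

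$$H=\ln41+\frac{\ln10}{41},\qquad \kappa=\frac{401}{410}.$$

The left side of (5) minus its right side becomes

$$\Delta_{41}(0.45)+\frac{\ln10}{41}-0.55\cdot\frac9{410}\cdot\frac{49}{48}\ln49
\ >\ -0.00723+0.05616-0.04797\ >\ 0.$$

This already proves that $R_{41}(0.45)>G_{41}(0.45)$.

For the stated gain, take $\mu=0.5489$ and $u=0.99$ in (4). We have $G_{41}(0.45)=1.365437\ldots$, while the first entry of (4) is

$$\Bigl(0.5489-\frac76\Bigr)\ln49+H=1.365495\ldots.$$

Moreover $\varphi(0.99)=1-\frac{401}{410}\cdot\frac{49}{4801}$, and

$$-\ln\varphi(0.99)>0.01003232,\qquad -\ln0.99<0.01005034.$$

Thus the second entry exceeds $G_{41}(0.45)$ by more than

$$0.55\cdot0.01003232-0.5489\cdot0.01005034>1.1\cdot10^{-6}.$$

This proves the first assertion. The cases $42\le Q\le50$ were treated in 3.1.1, and all $Q\ge46$ are covered by [ZL]. ∎

*Remark.* On 40 letters, the analogous labelling has one fibre of eleven points. It misses (5) by about $0.008$ at the best $\delta$.

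### 3.2. Two Further Applications

**3.2.1. Elkies' Question.** Let $q$ be a square and $\gamma=1/(\sqrt q-1)$. In our normalization, the bound of [E1, (12)] is

$$R_{q+1}(\delta)\ge E_q(\delta):=(1-\delta-\gamma)\ln q+\ln\Bigl(1+\frac1q\Bigr).$$

Elkies recalls that Goppa codes can be improved near the points where their rate crosses the Gilbert–Varshamov bound. He asks whether the same holds for his codes. Admitting all rank two bundles and discarding close pairs gives such an improvement.

**Proposition.** *Suppose that $0<\delta_0<q/(q+1)$ and $E_q(\delta_0)=G_{q+1}(\delta_0)$. Then*

$$R_{q+1}(\delta)>\max\{E_q(\delta),\,G_{q+1}(\delta)\}$$

*for all $\delta$ in a neighbourhood of $\delta_0$.*

*Proof.* Take $\pi$ bijective and $m$ uniform, so that $H=\ln(q+1)$ and $\kappa=1$. The left side of (5) is

$$E_q(\delta)+(1-\delta)\frac{\ln q}{q-1}.$$

So (5) holds at $\delta_0$. By Corollary 2.2.1, there are $\mu$ and $u$ for which the right side of (4) exceeds both $G_{q+1}$ and $E_q$ at $\delta_0$. With $\mu$ and $u$ fixed, all three functions are continuous in $\delta$. ∎

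**3.2.2. Linear Codes over $\mathbf F_{125}$.** Bassa, Beelen, Garcia and Stichtenoth [BBGS] proved that linear codes exceed the Gilbert–Varshamov bound over every non-prime field with at least 49 elements, except possibly $\mathbf F_{125}$. Line bundles suffice to remove this exception. The next lemma is a form of the averaging argument of Vlăduţ [Vl] and Xing [X], and we claim no novelty for it. We have not seen its application to $\mathbf F_{125}$ stated.

**Lemma.** *Let $\gamma$ be admissible for $q$. Suppose that $\mu>\gamma$, $0<u<1$, and*

$$(\mu-\gamma)\ln q<G_q(\delta)+\mu\ln u-a\ln\theta(u).$$

*Then there are linear codes over $\mathbf F_q$ of length $N\to\infty$, minimum distance greater than $\delta N$, and dimension at least $(\mu-\gamma-o(1))N$.*

*Proof.* Put $M=\lfloor(\mu-\gamma)N\rfloor+g$, so that $M\le(\mu+o(1))N$. Put $t=u/q$, and take $z$ as in Lemma 2.1.2 with $Q=q$ and $\varphi=\theta(u)$. The number of effective divisors $D$ of degree $M$ with $r(D)\ge aN$ is at most

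$$\sum_{D\ge0}t^{\deg D-M}z^{r(D)-aN}=t^{-M}z^{-aN}\Bigl(1+\frac{zt}{1-t}\Bigr)^NZ^*(t).$$

Divide this by $h=q^g(1-1/q)^{-N}\rho_1$. By Lemmas 1.3.2(b) and 2.1.2, the quotient is at most

$$q^{M-g}\,u^{-M}\,\theta(u)^{aN}e^{-NG_q(\delta)+o(N)}.$$

By hypothesis this tends to zero. So for large $N$ some line bundle of degree $M$ has no nonzero section vanishing at $aN$ or more rational points. Evaluation of its sections at $P_1,\dots,P_N$ is injective, and the image has minimum distance greater than $\delta N$. Its dimension is at least $M+1-g$ by Riemann–Roch. ∎

**Proposition.** *There are arbitrarily long linear codes $C\subset\mathbf F_{125}^N$ with minimum distance greater than $N/2$ and*

$$\frac{\ln\#C}N>G_{125}(1/2)+6\cdot10^{-5}.$$

*Hence linear codes exceed the Gilbert–Varshamov bound over every non-prime field with at least 49 elements.*

*Proof.* By Theorem 1.3.1(b), $\gamma=7/48$ is admissible for $q=125$. Take $\delta=1/2$, $\mu=0.50312$ and $u=0.8$, so that $\theta(u)=496/621$. Then

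$$\begin{aligned}
G_{125}(1/2)&=1.725025\ldots,\\
(\mu-\gamma)\ln125&=1.725092\ldots,\\
G_{125}(1/2)+\mu\ln u-\tfrac12\ln\theta(u)&=1.725135\ldots.
\end{aligned}$$

The lemma gives the first assertion. The second follows from the first and [BBGS]. ∎

## REFERENCES

[BBGS] A. Bassa, P. Beelen, A. Garcia & H. Stichtenoth, An improvement of the Gilbert–Varshamov bound over nonprime fields, *IEEE Trans. Inform. Theory* **60**, 3859–3861 (2014)

[CM] Cohen & Manket, Beating the Gilbert–Varshamov bound at alphabet size 42 (2026), as cited in [YZ]

[E1] N. D. Elkies, Excellent nonlinear codes from modular curves, *Proc. 33rd ACM Symposium on Theory of Computing* (2001), arXiv:math/0104115

[E2] N. D. Elkies, Still better nonlinear codes from modular curves, arXiv:math/0308046

[G] E. N. Gilbert, A comparison of signalling alphabets, *Bell System Tech. J.* **31**, 504–522 (1952)

[HN] G. Harder & M. S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, *Math. Ann.* **212**, 215–248 (1975)

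[I] Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, *J. Fac. Sci. Univ. Tokyo Sect. IA* **28**, 721–724 (1981)

[JV] T. Jiang & A. Vardy, Asymptotic improvement of the Gilbert–Varshamov bound on the size of binary codes, *IEEE Trans. Inform. Theory* **50**, 1655–1664 (2004)

[SX] H. Stichtenoth & C. Xing, Excellent nonlinear codes from algebraic function fields, *IEEE Trans. Inform. Theory* **51**, 4044–4046 (2005)

[TVZ] M. A. Tsfasman, S. G. Vlăduţ & Th. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov–Gilbert bound, *Math. Nachr.* **109**, 21–28 (1982)

[Va] R. R. Varshamov, Estimate of the number of signals in error correcting codes, *Dokl. Akad. Nauk SSSR* **117**, 739–741 (1957)

[Vl] S. G. Vlăduţ, An exhaustion bound for algebraic-geometric "modular" codes, *Problems Inform. Transmission* **23** (1987)

[VW] V. H. Vu & L. Wu, Improving the Gilbert–Varshamov bound for $q$-ary codes, *DMTCS Proceedings* **AE**, 285–288 (2005)

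[W] A. Weil, *Sur les courbes algébriques et les variétés qui s'en déduisent*, Hermann, Paris (1948)

[X] C. Xing, Algebraic-geometry codes with asymptotic parameters better than the Gilbert–Varshamov and the Tsfasman–Vlăduţ–Zink bounds, *IEEE Trans. Inform. Theory* **47**, 347–352 (2001)

[YZ] C. Yuan & R. Zhu, Constructing binary linear codes beyond the Gilbert–Varshamov bound in subexponential time, arXiv:2612.33935

[Z] Th. Zink, Degeneration of Shimura surfaces and a problem in coding theory, in *Fundamentals of Computation Theory*, Lecture Notes in Comput. Sci. **199**, 503–511 (1985)

[ZL] V. A. Zinoviev & S. N. Litsyn, Codes that exceed the Gilbert bound, *Problemy Peredachi Informatsii* **21**, no. 1 (1985)
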